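\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\newtheorem{setup}[definition]{Setup}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\CH{\mathrm{CH}}
\def\Gm{\mathbb{G}_m}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\RH{\mathcal{RH}}
\def\wRH{\widetilde{\mathcal{RH}}}
\def\cB{\mathcal{B}}
\def\wB{\widetilde{\mathcal{B}}}
\def\wR{\widetilde{R}}
\def\wI{\widetilde{I}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
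\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cZ{\mathcal{Z}}
\def\sM{\mathsf{M}}
\def\sF{\mathsf{F}}
\def\sN{\mathsf{N}}
\def\sm{\mathsf{m}}
\def\sff{\mathsf{f}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}

\title{The Integral Chow Rings of the Moduli Stacks of\\ Balanced Hyperelliptic Prym Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stack $\wRH_g$ of connected \'etale double covers of hyperelliptic curves of genus $g$ has components $\wRH_g^n$, for $1\le n\le (g+1)/2$. Cela and Landi determined their integral Chow rings in characteristic zero or large characteristic, leaving open the balanced component $n=(g+1)/2$. We compute this last ring for every odd $g$. When $g\equiv 3\pmod 4$, it needs a relation whose degree is the largest power of $2$ dividing $g+1$. The same relation holds on the rigidified stack $\RH_g^{(g+1)/2}$, and is missing from its presentation in the literature. We also determine all the additional relations in small odd characteristic. As a result, the integral Chow rings of all components of $\wRH_g$ and $\RH_g$ are known over every field of characteristic different from $2$.
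\end{abstract}

\tableofcontents

\section{Introduction}

A Prym pair consists of a smooth curve $C$ and a line bundle of order two on it, or equivalently of a connected \'etale double cover $C'\to C$. If $C$ is hyperelliptic of genus $g$, the line bundle splits the Weierstrass points into two sets, of sizes $2n$ and $2g+2-2n$, with $1\le n\le (g+1)/2$. The integer $n$ labels the components $\wRH_g^n$ of the moduli stack of hyperelliptic Prym pairs, and the components $\RH_g^n$ of its rigidification. We call a pair \emph{balanced} if $n=(g+1)/2$. Only in this case can monodromy exchange the two sets.

Integral Chow rings of quotient stacks were defined by Edidin and Graham \cite{EG98a}. For the stack $\cH_g$ of hyperelliptic curves they were computed in \cite{Vis98,EF09,FV11,DL21}. The case of Prym pairs starts with the work of Cela and Iribar L\'opez in genus two \cite{CIL24}, which Cela and Landi extended to the stacks $\RH_g^n$ in \cite{CLI,CLII,CLIII}. In \cite{CLIII} they also obtain $\CH^*(\wRH_g^n)$ for $n<(g+1)/2$, and they raise the balanced case as an open problem. There the map $\wRH_g^n\to\RH_g^n$ is not a root gerbe \cite[Proposition 1.11]{CLIII}, so the root gerbe formula does not apply. Moreover, for odd $n$ the quotient presentation involves a disconnected group $H$ for which $\CH^*(BH)$ was unknown.

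In this paper we solve that problem. Along the way we correct the presentation of $\CH^*(\RH_g^{(g+1)/2})$ given in \cite{CLII}. We also remove the assumption, made in all three papers, that the ground field is algebraically closed and has characteristic zero or large compared with $g$.

\subsection{Main definitions}

An object of $\wRH_g$ over a scheme $S$ is a family $C\to S$ of smooth hyperelliptic curves of genus $g\ge2$, together with an \'etale double cover $C'\to C$ whose geometric fibers over $S$ are connected. Rigidifying along the covering involution gives $\RH_g$. A \emph{conic} is a Brauer--Severi scheme $\pi\colon P\to S$ of relative dimension one. The quotient of $C$ by its hyperelliptic involution is a conic.

\begin{notation}
We write $\cT$ for the relative tangent bundle of a conic, and set $\tau=c_1(\cT)$, $W_j=\pi_*\cT^{j}$ and $c_i=c_i(W_1)$. Recall from \cite{Pan98,MV06} that $\CH^*(B\PGL_2)=\Z[c_2,c_3]/(2c_3)$. We put
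\[
\Theta(X)=X^4+c_2X^2+c_3X.
\]
For an \'etale double cover $\psi\colon S'\to S$ we set $\gamma=c_1(\psi_*\cO)$. A bar denotes the action of the involution, $\tr$ the pushforward of cycles, and $\Nm$ the norm of line bundles.
\end{notation}

\subsection{Statement of the main results}

\subsubsection{The Chow ring of $\wRH_g^{(g+1)/2}$}

Let $g\ge3$ be odd and $n=(g+1)/2$. Locally on $S$, the degree four cover $C'\to P$ has two intermediate curves besides $C$, both of genus $n-1$. Globally they form one double cover of $P_{S'}$, for an \'etale double cover $\psi\colon S'\to S$. That cover is defined by a line bundle $L$ of degree $n$ on $P_{S'}$ and a section of $L^2$.

\begin{notation}\label{not:classes}
Let $L_0=L\otimes\cT^{-\lfloor n/2\rfloor}$ and $V=\pi_*L_0$. The bundle $V$ on $S'$ has rank one if $n$ is even and rank two if $n$ is odd. The line bundles $\Lambda=\Nm(L)\otimes\cT^{-n}$ and $\cK=\bar L\otimes L^{-1}$ have degree zero, so they descend to $S$ and to $S'$ respectively. We set
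\[
s=c_1(\Lambda),\qquad \delta=s+\gamma,\qquad v=c_{\mathrm{top}}(\psi_*V).
\]
If $n$ is odd we also set $u=c_2(\psi_*\cK)$ and $w=\tr c_2(V)$. If $n$ is even we let $\nu$ be the largest power of $2$ dividing $n/2=(g+1)/4$.
\end{notation}

For odd $n$ the triples $(P,S',L)$ are classified by the group $H=(\GL_2\times_{\PGL_2}\GL_2)\rtimes\mu_2$, where $\mu_2$ exchanges the factors. This is the group called $H$ in \cite{CLIII}.

\begin{theorem}\label{thm:BH}
We have
\[
\CH^*(BH)=\frac{\Z[\gamma,s,u,w,v]}{(2\gamma,\ \gamma w,\ \gamma\delta u,\ w^2+\delta^2u-4v)},
\]
with generators of degrees $1,1,2,2,4$. In this ring $c_2=2w+u-s^2$ and $c_3=\gamma u$.
\end{theorem}

This is proved in \S\ref{sec:BH}. Our main result, proved in \S\ref{sec:tilde}, is the following.

\begin{theorem}\label{thm:main}
Let $g\ge3$ be odd and $n=(g+1)/2$. Suppose that the characteristic does not divide $g(g+1)$.
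\begin{itemize}
\item[(i)] If $n$ is even, then
\[
\CH^*(\wRH_g^n)=\frac{\Z[\gamma,s,v,c_2,c_3]}{\big(2\gamma,\ \gamma s,\ 2c_3,\ 4s,\ 4v-n^2c_2,\ 2g(g+1)c_2,\ \Theta(\gamma)^\nu\big)}.
\]
\item[(ii)] If $n$ is odd, then $\CH^*(\wRH_g^n)$ is the quotient of $\CH^*(BH)$ by the following relations:
\begin{itemize}
\item[$\bullet$] $4s$,
\item[$\bullet$] $2n^2w+(n^2-1)u+2s^2+\gamma\delta$,
\item[$\bullet$] $2g(g+1)(2w+u)$,
\item[$\bullet$] $2s(w+u)$.
\end{itemize}
\end{itemize}
\end{theorem}

In case (i) the reduction modulo $2$ is $\F_2[\gamma,s,v,c_2,c_3]/(\gamma s,\Theta(\gamma)^\nu)$, and this presentation is minimal. So a relation of degree $4\nu$ cannot be avoided, and the degrees of the relations are unbounded as $g$ varies.

\subsubsection{Rigidified Prym pairs}

Let $\cD=[\cD_{2n,2n}/\mu_2]$ be the stack of conics with an unordered pair of disjoint \'etale divisors of degree $2n$. Such a pair is a single divisor on $P_{S'}$, with line bundle $\lambda\otimes\cT^n$ for some line bundle $\lambda$ on $S'$.

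\begin{notation}\label{not:D}
We set $x=c_1(\lambda)$, $\sigma=\tr x$, $\beta=c_1(\psi_*\lambda)=\sigma+\gamma$ and $\rho=c_2(\psi_*\lambda)$.
\end{notation}

\begin{theorem}\label{thm:D}
Under the hypotheses of Theorem \ref{thm:main}, the ring $\CH^*(\cD)$ is the quotient of $\Z[\gamma,\sigma,\rho,c_2,c_3]/(2\gamma,\gamma\sigma,2c_3)$ by the following relations:
\begin{itemize}
\item $2\sigma$, $\ \rho-n^2c_2-n\beta^2\ $ and $\ 2g(g+1)c_2$;
\item $\Theta(\sigma)$ and $\Theta(\gamma)^\nu$, if $n$ is even;
\item $c_3-\beta\rho$, if $n$ is odd.
\end{itemize}
Consequently
\[
\CH^*(\RH_g^n)=\begin{cases}
\Z[\gamma,s,c_2,c_3]/\big(2\gamma,\ 4s,\ 2c_3,\ 2g(g+1)c_2,\ \Theta(\gamma)^\nu\big)&\text{for $n$ even},\\
\Z[\gamma,s,c_2]/\big(2\gamma,\ 4s,\ 2g(g+1)c_2\big)&\text{for $n$ odd}.
\end{cases}
\]
\end{theorem}

These two rings are the subject of \cite[Theorems 1.6 and 1.7]{CLII}, and all our relations except $\Theta(\gamma)^\nu$ follow from the ones found there. Remark \ref{rmk:compare} explains the discrepancy. The proof, in \S\ref{sec:D}, does not use those theorems.

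\subsubsection{Small characteristic}

Now let $g\ge2$ and $1\le n\le(g+1)/2$ be arbitrary.

\begin{notation}\label{not:dl}
For an odd prime $\ell$, let $d_\ell\geq 1$ be the largest power of $\ell$ such that
\[
2n\equiv i\quad\text{and}\quad 2g+2-2n\equiv j\pmod{d_\ell}
\]
for some $i,j\ge0$ with $i+j\le2$. In the balanced case $d_\ell$ is the $\ell$-part of $g(g+1)$.
\end{notation}

\begin{theorem}\label{thm:char}
Let $\cZ$ be $\wRH_g^n$ or $\RH_g^n$. Let $o$ be the order of $c_2$ in $\CH^*(\cZ_{\mathbb C})$. It is finite, and equals $2g(g+1)$ in the balanced case. If $k$ has characteristic zero, then $\CH^*(\cZ_k)\cong\CH^*(\cZ_{\mathbb C})$. If $k$ has characteristic $p>2$, then
\[
\CH^*(\cZ_k)\cong\CH^*(\cZ_{\mathbb C})\Big/\Big(\frac{o}{p^{j+1}}\,c_2^{\,p^j(p-1)/2}\ :\ j\ge0,\ p^j<d_p\Big).
\]
In particular, the characteristic zero presentation holds over $k$ if and only if $d_p=1$.
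\end{theorem}

Thus the hypothesis in Theorem \ref{thm:main} is sharp among odd characteristics. Tarini observed that the usual Chow envelope of the discriminant fails in small characteristic \cite[Example 1.1]{CLI}, and Theorem \ref{thm:char} measures this failure. When it is combined with the $\GL_2$-presentations of \cite{CLIII}, our $c_2$ must be read as their $4c_2-c_1^2$.

\medskip
The proofs treat one prime at a time. We start from the envelopes of \cite{Vis98,EF09,CLI}, and add Frobenius twists and Weil restrictions. At odd primes we evaluate them by torus localization, as Cavalieri and Fulghesu do for maps from rational curves \cite{CF23}. At the prime $2$ we first compute modulo $2$, and then recover the integral answer by restricting to automorphism groups. Detecting classes on finite subgroups is an idea of Quillen \cite{Qui71}; see \cite{Tot14} for Chow rings.

\subsection{Conventions}

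The ground field $k$ is any field of characteristic different from $2$. In characteristic $2$ the Weierstrass divisor is not \'etale, and we do not treat that case. We use the transfer $\tr$ and the multiplicative norm $N$ of an \'etale double cover, whose properties are listed in Appendix \ref{app}. Pullbacks are usually omitted from the notation.

\section{Presentations of the stacks}\label{sec:pres}

We recall the presentations of \cite{CLI,CLII,CLIII} in an intrinsic form, and check that they hold over $k$.

\begin{setup}[Ordered pairs]\label{set:ord}
Let $a=n$ and $b=g+1-n$. Let $\cS$ be the stack of conics with line bundles $M_1=\lambda_1\otimes\cT^a$ and $M_2=\lambda_2\otimes\cT^b$, where the $\lambda_i$ come from the base, and with one of the following:
\begin{center}
(a) no further datum;\qquad (b) a square root of $M_1\otimes M_2$;\qquad (c) square roots $L_1,L_2$ of $M_1,M_2$.
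\end{center}
Let $E=\pi_*M_1\oplus\pi_*M_2$, and let $\Delta\subset E$ be the locus of pairs $(f_1,f_2)$ such that the zero scheme of $f_1f_2$ is not \'etale. Put $x=c_1(\lambda_1)$ and $y=c_1(\lambda_2)$.
\end{setup}

In each case $\cS$ classifies a conic with two line bundles of fixed degrees. So it is $B(\Gm^2\times\PGL_2)$ if both degrees are even, and $B(\Gm\times\GL_2)$ otherwise. Since $c_2=4c_2(V)-c_1(V)^2$ for the conic $\P(V)$, we always have
\begin{equation}\label{eq:half}
\CH^*(\cS)[1/2]=\Z[1/2][x,y,c_2].
\end{equation}

\begin{setup}[Unordered pairs]\label{set:unord}
Let $n=(g+1)/2\ge2$. Let $\cB$ be the stack of triples $(P,S',M)$, where $M=\lambda\otimes\cT^n$ is a line bundle of degree $2n$ on $P_{S'}$. Let $\wB$ be the stack of triples $(P,S',L)$ with $L$ of degree $n$. It maps to $\cB$ by $M=L^2$. For $\cS=\cB$ or $\wB$, let $\psi\colon\cS'\to\cS$ be the universal double cover and $E=\psi_*\pi_*M$. The pullback of $E$ to $\cS'$ is as in Setup \ref{set:ord}(a) or (c), and $\Delta$ descends to $E$.
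\end{setup}

Let $G=\Gm^2\rtimes\mu_2$, where $\mu_2$ exchanges the factors. Then $\cB=B(G\times\PGL_2)$. Replacing $L$ by $L_0$ shows that $\wB$ is $B(G\times\PGL_2)$ for even $n$ and $BH$ for odd $n$. Over $\cB$ we have $E\smallsetminus\Delta=\cD$.

\begin{proposition}\label{prop:pres}
If $n<(g+1)/2$, then $\RH_g^n$ and $\wRH_g^n$ are the stacks $E\smallsetminus\Delta$ of Setup \ref{set:ord}(b) and (c). If $n=(g+1)/2$, then $\RH_g^n$ is the gerbe of square roots of $\Nm\lambda$ over $\cD$, and $\wRH_g^n$ is $E\smallsetminus\Delta$ over $\wB$.
\end{proposition}

\begin{proof}
By \cite{AV04}, $\cH_g$ classifies a conic, an \'etale divisor of degree $2g+2$, and a square root of its line bundle. The stack $\RH_g$ is the finite \'etale cover of $\cH_g$ formed by the nonzero $2$-torsion points of the Jacobian. These correspond to the partitions of the branch divisor into two nonempty parts of even degree. This gives the statements on $\RH_g^n$.

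We now use the construction of \cite[\S7]{Mum74} and \cite[\S4.1]{CLIII}. The pairs $(L_i,f_i)$ define double covers $C_i\to P$ with disjoint branch loci. The diagonal involution of $C'=C_1\times_PC_2$ is free. Its quotient $C$ is the double cover defined by $(L_1\otimes L_2,f_1f_2)$, and $C'\to C$ corresponds to the partition given by $f_1$ and $f_2$. The construction is symmetric, so it also applies to unordered pairs. We obtain a morphism $E\smallsetminus\Delta\to\wRH_g^n$ over $\RH_g^n$. Both sides are $\mu_2$-gerbes over $\RH_g^n$, the source being locally the gerbe of square roots of $M_1$. The automorphism $(-1,-1)$ of $(L_1,L_2)$ goes to the covering involution. Hence the morphism is an isomorphism.
\end{proof}

\section{The Chow ring of $BH$}\label{sec:BH}

We use the stratification method of \cite{Vez00,MV06}. In this section $L=L_0$ has degree one. The universal double cover of $BH$ is $BH^0=B(\GL_2\times\Gm)$. On it put $e=c_2(V)$ and $z=c_1(\cK)$, and on its universal conic put $h=c_1(L)$. By the Euler sequence, the Chern roots of $V$ are $h$ and $h-\tau$, so $\lambda=\det V$. Since $h+\bar h=\tau+s$ and $\bar h-h=z$, we find
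\begin{equation}\label{eq:H0}
R^0:=\CH^*(BH^0)=\Z[s,z,e],\qquad \bar z=-z,\qquad \bar e=e+sz,\qquad x=s-z,\qquad c_2=4e-x^2.
\end{equation}
The classes $\gamma,u,w,v$ pull back to $0$, $-z^2$, $2e+sz$, $e^2+sze$. Hence $R^0$ is free over $\Z[s,u,v]$ with basis $1,z,e,ze$. Also $\tr z=0$, because $\Nm\cK$ is trivial.

\begin{lemma}\label{lem:gen}
The classes $\gamma,s,u,w,v$ generate $\CH^*(BH)$, and $\tr(ze)=\delta u$.
\end{lemma}

\begin{proof}
The total space of $\psi_*V$ parametrizes sections of $L$. Let $\cU$ be the open locus where the section is nonzero over both points of $S'$. Its complement is the union of the zero section and of a copy of $\bar V\smallsetminus0$ over $BH^0$. By excision,
\begin{equation}\label{eq:U}
\CH^*(\cU)=\CH^*(BH)/\big(v,\ \tr(eR^0)\big).
\end{equation}
On $\cU$ the section identifies $L$ with $\cO(P_1)$, for a point $P_1\colon S'\to P$. Write $P_2=\bar P_1$. Then $\cU=[(\P^1\times\P^1)/(\mu_2\times\PGL_2)]$. Let $\cU_1$ be the diagonal and $\cU_0$ its complement.

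The stack $\cU_1$ classifies the product of $\mu_2$ with a Borel subgroup of $\PGL_2$. On it $\cK$ is trivial, so $u=0$, and $s=P_1^*\tau$. Thus $\gamma$ and $s$ generate $\CH^*(\cU_1)$.

The stack $\cU_0$ is $B\mathrm O_2$, where $\mathrm O_2=\Gm\rtimes\mu_2$. On it $\cK=P_1^*\cT^{-1}$, so $\psi_*\cK$ is the standard representation, and $\CH^*(\cU_0)=\Z[\gamma,u]/(2\gamma)$ by \cite{Pan98,MV06}. Taking residues identifies $\Lambda=\omega_\pi(P_1+P_2)$ with the trace zero part of $\psi_*\cO$. So $s=\gamma\ne0$ on $\cU_0$.

The class $[\cU_1]$ pulls back to $P_1^*\bar h=s$ on the double cover. The Picard groups of $\cU$ and of its double cover are the character groups of $H$ and $H^0$, so $[\cU_1]$ is $s$ or $s+\gamma$. It vanishes on $\cU_0$, hence $[\cU_1]=\delta$. It follows that $\gamma,s,u$ generate $\CH^*(\cU)$, and that $\delta u=0$ there.

By \eqref{eq:U}, in $\CH^3(BH)$ we have $\delta u=\tr\big(e(is+jz)\big)$ for some integers $i,j$. In $R^0$ this reads $-sz^2=is(2e+sz)-jsz^2$, so $i=0$ and $j=1$. Therefore $\tr R^0$ is spanned over $\Z[s,u,v]$ by $2$, $w$ and $\delta u$. The first assertion now follows from \eqref{eq:U} by induction on the degree.
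\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BH}]
The first three relations hold because $\gamma$ kills transfers. For the last one,
\[
w^2=\tr\big(e(e+\bar e)\big)=\tr(2e\bar e-sze)=4v-\delta^2u,
\]
where we used $\psi^*\delta=s$. Modulo these relations, any polynomial has the form
\[
\alpha=\alpha_0+\alpha_1w+\alpha_2\gamma,\qquad \alpha_0,\alpha_1\in\Z[s,u,v],\quad \alpha_2\in\F_2[\gamma,s,u,v].
\]
We restrict $\alpha$ to $BH^0$, and also, modulo $2$, to the following two stacks.
\begin{itemize}
\item On $B(\mu_2\times\GL_2)$ take $L=\cO(1)$, so that $V$ is pulled back from $B\GL_2$, with Chern classes $a_1,a_2$. In $\F_2[\gamma,a_1,a_2]$ we get
\[
s=a_1,\quad u=0,\quad v=a_2(a_2+\gamma a_1+\gamma^2),\quad c_2=a_1^2,\quad c_3=0.
\]
\item On $\cU_0\times B\Gm$ take $L=\cO(P_1)\otimes\chi$, where $\chi$ is the standard character and $t=c_1(\chi)$. Then $V\otimes\chi^{-1}$ is an extension of $P_1^*\cT$ by $\cO$, and $W_1$ is an extension of $\psi_*P_1^*\cT$ by the sign character. In $\F_2[\gamma,u,t]$ we get
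\[
\delta=0,\quad v=t(t+\gamma)(t^2+\gamma t+u),\quad c_2=u+\gamma^2,\quad c_3=\gamma u.
\]
\end{itemize}
Suppose that all three restrictions of $\alpha$ vanish. The first gives $\alpha_0=\alpha_1=0$. In the second $\gamma,s,v$ are algebraically independent, so $u$ divides $\alpha_2$. In the third $\gamma,u,v$ are algebraically independent, so $\delta$ divides $\alpha_2$. Hence $\alpha$ is a multiple of $\gamma\delta u$.

This proves the presentation. It also shows that the three restrictions together detect every class. The formulas for $c_2$ and $c_3$ hold after each restriction, so they hold on $BH$.
\end{proof}

From $x=s-z$ and \eqref{eq:norm} we also obtain
\begin{equation}\label{eq:pullH}
\sigma=2s,\qquad \rho=N(s-z)=s\delta+u\qquad\text{in }\CH^*(BH).
\end{equation}

\section{The relations coming from $\Delta$}\label{sec:env}

\subsection{Envelopes}

In either setup, let $I$ be the kernel of the surjection $\CH^*(\cS)\to\CH^*(E\smallsetminus\Delta)$. Suppose that $q\colon\cQ\to\cS$ is smooth and projective, and that $q^*E\to\cF$ is a surjection of vector bundles whose kernel maps into $\Delta$. By homotopy invariance, the cycles on this kernel push forward to the ideal
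\[
\big\{q_*\big(\alpha\cdot c_{\mathrm{top}}(\cF)\big)\ :\ \alpha\in\CH^*(\cQ)\big\}\subseteq I.
\]
Let $\cP\to\cS$ be the universal conic. For $r\geq1$, let $\cP^{(r)}$ parametrize its effective divisors $D$ of degree $r$. For a family of divisors $Z$, we write $M|_Z$ for the bundle with fibers $H^0(Z,M)$.

In Setup \ref{set:ord} we use the following ideals, where $i=1,2$.
\begin{itemize}
\item $\sM_r$, for $r\le\min(2a,2b)$: here $\cQ=\cP^{(r)}$ and $\cF=M_1|_D\oplus M_2|_D$.
\item $\sF_r^i$, for $2r\le\deg M_i$: here $\cQ=\cP^{(r)}$ and $\cF=M_i|_{2D}$.
\item $\Phi_r^i$, in characteristic $p$ and for $pr\le\deg M_i$: here $\cQ$ parametrizes divisors $D$ of degree $r$ on the Frobenius twist of $\cP$, and $\cF=M_i|_{\mathrm{Fr}^*D}$, where $\mathrm{Fr}$ is the relative Frobenius.
\end{itemize}

In Setup \ref{set:unord}, put $\sm_r=c_r(M|_D)$ and $\sff_r=c_{2r}(M|_{2D})$ on $\cP^{(r)}\times_\cS\cS'$. We use the following ideals.
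\begin{itemize}
\item $\sM_r$, for $r\le2n$: here $\cQ=\cP^{(r)}$ and $\cF=\psi_*(M|_D)$, with top Chern class $N(\sm_r)$.
\item $\sF_r$, for $r\le n$: here $\cQ=\cP^{(r)}\times_\cS\cS'$ and $\cF=M|_{2D}$. Thus $\sF_r=\tr\sF_r'$, where the ideal $\sF_r'\subset\CH^*(\cS')$ consists of the pushforwards of the multiples of $\sff_r$.
\item $\sN_r$, for $r\le n$: here $\cQ$ is the Weil restriction $(\cP^{(r)}\times_\cS\cP^{(r)}\times_\cS\cS')/\mu_2$, and $\cF=\psi_*\mathrm{pr}_1^*(M|_{2D})$, with top Chern class $N(\mathrm{pr}_1^*\sff_r)$.
\end{itemize}

\begin{lemma}\label{lem:env}
\begin{itemize}
\item[(i)] In Setup \ref{set:ord}, for an odd prime $\ell$, the ideal $I_{(\ell)}$ is generated by the $\sM_r$, the $\sF_r^i$ and, in positive characteristic, the $\Phi^i_r$.
\item[(ii)] In Setup \ref{set:unord}, the ideal $I_{(2)}$ is generated by the $\sM_r$, $\sF_r$ and $\sN_r$ with $r=1$ or $r$ even.
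\item[(iii)] In Setup \ref{set:ord}, the ideal $I_{(2)}$ is generated by the classes $c_{\mathrm{top}}(\pi_*M_i)$ and by the $\sM_r$ and $\sF_r^i$ with $r=1$ or $r$ even.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to lift each point of $\Delta$ with values in a field $K$ to one of the relevant kernels, after an extension of $K$ of degree prime to the given prime. Indeed, we can apply this to the generic points of subvarieties in the approximations of \cite{EG98a}. It shows that proper pushforward from the kernels to $\Delta$ is surjective after localizing.

(i) After an extension of degree at most two the conic is $\P^1_K$. If $f_i=0$, the point lifts for $\sF_1^i$. If $f_1,f_2$ are nonzero with a common root, we use their greatest common divisor. If $f_i\neq0$ has a multiple root over $\bar K$, then over $K$ it has either a repeated factor or an inseparable irreducible factor. A factor of the second kind is a form in $X^p$ and $Y^p$, so its divisor is of the form $\mathrm{Fr}^*D$.

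(ii) Purely inseparable extensions have odd degree, so we may assume that $K$ is perfect. Let $K'$ be the \'etale quadratic algebra of the point, and let $f_1,f_2$ be the two forms over $\bar K$. If both have \'etale zero schemes, their common zeros form a divisor $D$ over $K$, and the point lifts for $\sM_r$. Otherwise some $f_i$ vanishes on a divisor $2D$. We take for $D$ the set of its multiple roots, or any anticanonical divisor if $f_i=0$; the latter is allowed because $n\ge2$. If $K'$ is split, then $D$ is defined over $K$ and the point lifts for $\sF_r$. If $K'$ is a field, then $D$ is defined over $K'$ and the point lifts for $\sN_r$.

Suppose that $r=\deg D$ is odd. Then $D$, or in the last case its Weil restriction to $K$, is an \'etale $K$-scheme of odd degree $r$ or $r^2$. So it has a point of odd degree, which gives a lift with $r=1$.

(iii) The loci $f_i=0$ contribute the multiples of $c_{\mathrm{top}}(\pi_*M_i)$. Outside them we argue as in (ii), with $K'$ split.
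\end{proof}

\subsection{The classes $\sm_r$ and $\sff_r$}

On $\cP$ we have $\tau^2=-c_2$, $\pi_*1=0$ and $\pi_*\tau=2$, and
\begin{equation}\label{eq:r1}
\sm_1=x+n\tau,\qquad \sff_1=(x+n\tau)\big(x+(n-1)\tau\big).
\end{equation}
For even $r$ we have $\cP^{(r)}=\P(W_{r/2})$ and $\cO(D)=\cT^{r/2}\otimes\cO(1)$. Put $\xi=c_1(\cO(1))$. For $j=1,2$ and $jr\le 2n$ there is an exact sequence
\begin{equation}\label{eq:seq}
0\to\lambda\otimes W_{n-jr/2}\otimes\cO(-j)\to\lambda\otimes W_n\to M|_{jD}\to0.
\end{equation}

Let $\Pi_j(X)=\sum_ic_i(W_j)X^{2j+1-i}$. Let $\mathsf V\subset\PGL_2$ be the Klein group of the maps $Z\mapsto\pm Z^{\pm1}$, where $Z$ is the coordinate of $\P^1$. We count the eigenvalues of its three involutions. This shows that $W_1$ restricts to the sum of the nontrivial characters, and that $W_j$ restricts to the sum of $W_{j-2}$ and the regular representation. In particular $c_2$ and $c_3$ remain algebraically independent in $\CH^*(B\mathsf V)/2$, which is a polynomial ring in two variables. Therefore
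\begin{equation}\label{eq:Pi}
\Pi_0=X,\qquad X\,\Pi_1=\Theta(X),\qquad \Pi_j\equiv\Theta(X)\,\Pi_{j-2}\pmod2.
\end{equation}
Note that $\Theta$ is additive modulo $2$.

\begin{lemma}\label{lem:classes}
Let $\cS=\cB$.
\begin{itemize}
\item[(i)] For even $r$ we have $\sff_r\equiv\Theta(x)^{r/2}\pmod2$.
\item[(ii)] We have $q_*N(\sm_2)=g\,(n\beta^2+n^2c_2-\rho)$. If $n$ is odd, then $q_*\big(\xi N(\sm_2)\big)\equiv\beta\rho+c_3\pmod2$.
\item[(iii)] If $n$ is even, then modulo $(2,\rho)$ the sum of the ideals $\sM_r$ with $r$ even is generated by $\Theta(\beta)^\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:seq} with $j=2$ and from \eqref{eq:Pi}, since twisting by $\cO(-2)$ does not change Chern classes modulo $2$.

For even $r$, define a monic polynomial $Q_r$ by $Q_r(X)\,\Pi_{n-r/2}(X-\xi)=\Pi_n(X)$. By \eqref{eq:seq} it is the Chern polynomial of $\cT^n|_D$. As $\psi_*(M|_D)=\psi_*\lambda\otimes\cT^n|_D$, we have
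\[
N(\sm_r)=Q_r(x_1)\,Q_r(x_2),
\]
where $x_1,x_2$ are formal variables with $x_1+x_2=\beta$ and $x_1x_2=\rho$.

(ii) Restriction to the torus gives $c_1(W_j)=0$ and $c_2(W_j)=(1^2+\dots+j^2)c_2$. Since $W_{n-1}$ has rank $g$,
\[
Q_2(X)=X^2+n^2c_2+gX\xi+ng\,\xi^2.
\]
The classes $1,\xi,\dots,\xi^5$ push forward to $0,0,1,0,-c_2,-c_3$. Hence
\[
q_*N(\sm_2)=g^2\rho+ng(\beta^2-2\rho+2n^2c_2)-n^2g^2c_2=g(n\beta^2+n^2c_2-\rho).
\]
For odd $n$ we get in the same way $q_*(\xi N(\sm_2))\equiv\beta(\rho+c_2)+\beta c_2+c_3$ modulo $2$.

(iii) Write $n=2m$ and work modulo $(2,\rho)$, so that $N(\sm_r)=Q_r(0)Q_r(\beta)$. Put $\theta=\Theta(\xi)$ and $Y=\Theta(X+\xi)=\Theta(X)+\theta$. By \eqref{eq:Pi},
\[
\Pi_n(X)=X(Y+\theta)^m=X\sum_i\binom mi\theta^iY^{m-i}.
\]

Suppose that $r=4j-2$ with $1\le j\le m$. The projective bundle relation gives $\theta^j=\xi\,\Pi_{2j-1}(\xi)=0$. So $\Pi_n(X)$ is a multiple of $XY^{m-j+1}$. The monic polynomial $\Pi_{n-r/2}(X+\xi)$ divides $Y^{m-j+1}$. Hence $X$ divides $Q_r$, and $N(\sm_r)=0$.

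Suppose that $r=4j$ with $1\le j\le m$. Now the projective bundle relation is $\xi\theta^j=0$. Thus $\theta^{j+1}=0$ and $X\theta^j=(X+\xi)\theta^j$. Dividing $\Pi_n(X)$ by $\Pi_{n-r/2}(X+\xi)=(X+\xi)Y^{m-j}$ gives
\[
Q_r(X)=\binom mj\theta^j+X\sum_{i<j}\binom mi\theta^i\,\frac{Y^{j-i}}{X+\xi},
\]
where the fractions are polynomials. So $Q_r(0)=\binom mj\theta^j$, which is killed by $\xi$, while $Q_r(\beta)\equiv\Theta(\beta)^j$ modulo $\xi$. Therefore $N(\sm_r)=\binom mj\theta^j\Theta(\beta)^j$. Since $q_*\theta^j=1$, the ideal $\sM_r$ is generated by $\binom mj\Theta(\beta)^j$. The least $j\ge1$ with $\binom mj$ odd is $\nu$.
\end{proof}

\section{The Chow rings at odd primes}\label{sec:odd}

In this section all rings and ideals are localized at an odd prime $\ell$. We begin with Setup \ref{set:ord}, where $\CH^*(\cS)=\Z_{(\ell)}[x,y,c_2]$ by \eqref{eq:half}. Taking $\alpha=1,\tau$ in $\sF_1^1$, $\sF_1^2$ and $\sM_1$ shows that $I$ contains
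\[
J=\big((2a-1)x,\ \ x^2-a(a-1)c_2,\ \ (2b-1)y,\ \ y^2-b(b-1)c_2,\ \ bx+ay,\ \ xy-abc_2\big).
\]

\begin{proposition}\label{prop:odd}
The ring $\CH^*(\cS)/J$ is isomorphic to $\Z_{(\ell)}[\tau]/(d_\ell\tau)$ or to its part of even degree, with $c_2=-\tau^2$. If $\ell$ is not the characteristic, then $I=J$. If $\ell=p$ is the characteristic, then $I$ is generated by $J$ and the classes
\begin{equation}\label{eq:frob}
\frac{d_p}{p^{j+1}}\,c_2^{\,p^j(p-1)/2},\qquad j\ge0,\quad p^j<d_p.
\end{equation}
\end{proposition}

\begin{proof}
Write $d=d_\ell$. We distinguish two cases.
\begin{itemize}
\item If $\ell\nmid(2a-1)(2b-1)$, then $x,y\in J$. The $\ell$-part of $\gcd(a(a-1),ab,b(b-1))$ is $d$, so $\CH^*(\cS)/J=\Z_{(\ell)}[c_2]/(dc_2)$.
\item Otherwise we may assume by symmetry that $\ell\mid 2b-1$. Then $b$ and $b-1$ are units, so $y$ generates $\CH^*(\cS)/J$. It is killed by $\gcd(2b-1,a(2a-1))$, whose $\ell$-part is $d$. So $\CH^*(\cS)/J$ is a quotient of $\Z_{(\ell)}[y]/(dy)$.
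\end{itemize}
If $d=1$ there is nothing more to prove, so assume $d>1$.

By the definition of $d$, we can choose $(\epsilon_1,\epsilon_2)$ among $(0,0),(1,0),(0,1)$ so that
\[
(A,B):=(2a-\epsilon_1,\ 2b-\epsilon_2)
\]
is also congruent modulo $d$ to one of these three pairs. Restriction to the maximal torus embeds $\CH^*(\cS)$ in $\Z_{(\ell)}[x,y,\tau]$, where $\tau$ is the tangent weight at $0\in\P^1$ and $c_2=-\tau^2$. Consider the substitution
\[
\mathrm{sp}\colon\Z_{(\ell)}[x,y,\tau]\to\Z_{(\ell)}[\tau],\qquad x\mapsto(\epsilon_1-a)\tau,\quad y\mapsto(\epsilon_2-b)\tau.
\]

We compute $\mathrm{sp}\,q_*(\alpha\, c_{\mathrm{top}}\cF)$ for the ideals of Lemma \ref{lem:env}(i), using the localization formula \cite{EG98b} on $\cQ=\P^r$. The fixed points are the divisors supported on $\{0,\infty\}$. Their tangent weights are nonzero multiples of $\tau$, so $\mathrm{sp}$ can be applied term by term in $\mathbb Q[\tau^{\pm1}]$. The jets of $M_1$ have weights $x+(a-j)\tau$ at $0$ and $x-(a-j)\tau$ at $\infty$, for $j\ge0$. These specialize to $(\epsilon_1-j)\tau$ and $-(A-j)\tau$. The same holds for $M_2$, with $\epsilon_2$ and $B$.

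If a fixed divisor contains $0$, one weight of $\cF$ specializes to zero. For $\sM_r$ this holds because $\epsilon_1\epsilon_2=0$, and for $\sF^i_r$ and $\Phi^i_r$ because $\epsilon_i\le1$. So only the divisor $r\cdot\infty$ contributes. In particular, the value for any $\alpha$ is a multiple of the value for $\alpha=1$. The tangent weights at $r\cdot\infty$ are $-\tau,\dots,-r\tau$, multiplied by $p$ in the case of $\Phi_r^i$. Up to sign, the values for $\alpha=1$ in $\sM_r$, $\sF_r^1$ and $\Phi_r^1$ are therefore
\[
r!\binom Ar\binom Br\tau^r,\qquad \frac{A(A-1)\cdots(A-2r+1)}{r!}\,\tau^r,\qquad \frac{A(A-1)\cdots(A-pr+1)}{p^r\,r!}\,\tau^{(p-1)r}.
\]
The first coefficient is divisible by $A$ and by $B$, hence by $d$. A product of $r$ consecutive integers is divisible by $r!$, so the second coefficient is divisible by $A(A-1)$, hence by $d$. So is the third if $\ell\ne p$. The same applies to $\sF_r^2$ and $\Phi_r^2$.

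In particular $\mathrm{sp}$ induces a map $\CH^*(\cS)/J\to\Z_{(\ell)}[\tau]/(d\tau)$. In the first case above it is an isomorphism onto the even part. In the second case $2(\epsilon_2-b)\equiv\pm1\pmod\ell$, so it is an isomorphism. By Lemma \ref{lem:env}(i), $I=J$ unless $\ell$ is the characteristic.

Finally, let $\ell=p$. Among $A,\dots,A-pr+1$ there are exactly $r$ multiples of $p$, and the largest is $p\lfloor 2a/p\rfloor$. So the third coefficient is a unit times $\binom{\lfloor2a/p\rfloor}r$. Hence $I/J$ is generated by the classes
\[
\binom mr c_2^{\,r(p-1)/2},\qquad r\ge1,\quad m\in\{\lfloor2a/p\rfloor,\lfloor2b/p\rfloor\}.
\]
Write $\mathrm{val}$ for the $p$-adic valuation. We have $\mathrm{val}\binom mr\ge \mathrm{val}(m)-\mathrm{val}(r)$, with equality when $r$ is a power of $p$ dividing $m$. By the maximality of $d$, the smaller of the two values of $\mathrm{val}(m)$ is $\mathrm{val}(d)-1$. So these classes generate the same ideal as \eqref{eq:frob}.
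\end{proof}

By Lemma \ref{lem:BG} we have
\begin{equation}\label{eq:B}
\CH^*(\cB)=\Z[\gamma,\sigma,\rho,c_2,c_3]/(2\gamma,\gamma\sigma,2c_3)
\end{equation}
before localization. For even $n$ we have $\lambda=V^2$, and the same lemma and \eqref{eq:double} give
\begin{equation}\label{eq:wB}
\CH^*(\wB)=\Z[\gamma,s,v,c_2,c_3]/(2\gamma,\gamma s,2c_3),\qquad \sigma=2s,\qquad\rho=4v.
\end{equation}
Together with Theorem \ref{thm:BH} and \eqref{eq:pullH}, this shows that for every $n$ both $\CH^*(\cB)$ and $\CH^*(\wB)$ localize to $\Z_{(\ell)}[\sigma,\rho,c_2]$.

\begin{corollary}\label{cor:odd}
In Setup \ref{set:unord}, the ideal $I_{(\ell)}$ is generated by $\sigma$, $\rho-n^2c_2$ and $g(g+1)c_2$, together with the classes \eqref{eq:frob} if $\ell$ is the characteristic.
\end{corollary}

\begin{proof}
Since $\tr\psi^*=2$, the Chow ring of $E\smallsetminus\Delta$ injects into that of its double cover. The latter is given by Proposition \ref{prop:odd} with $a=b=n$. There $x+y$ is killed by $2n-1$ and by $n$, so it vanishes, and $xy=n^2c_2$. Thus $\sigma=0$ and $\rho=n^2c_2$, and the image is the subring generated by $c_2$.
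\end{proof}

\section{The Chow rings of $\cD$ and $\RH_g^{(g+1)/2}$}\label{sec:D}

In this section and the next, $n=(g+1)/2$, and the propositions and lemmas concern rings and ideals localized at $2$. They hold in every characteristic other than $2$. Let $R=\CH^*(\cB)_{(2)}$, let $I\subset R$ be the ideal of relations of $\cD$, and let $d\geq4$ be the $2$-part of $4n$.

\begin{lemma}\label{lem:cyclic}
Over $\bar k$ there is a morphism $B\mu_d\to\wRH_g^n\to\cD$ under which $c_3$ pulls back to zero and every positive power of $c_2$ pulls back to a class of order $d$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a general polynomial of degree $4n/d$, and let $\zeta$ be a primitive $d$-th root of unity. The curves $Y_1^2=\varphi(Z^{d/2})$ and $Y_2^2=\varphi(-Z^{d/2})$ define a point of $\wRH_g^n$. It has the automorphism $(Z,Y_1,Y_2)\mapsto(\zeta Z,Y_2,Y_1)$, of order $d$. In $\CH^*(B\mu_d)=\Z[\tau]/(d\tau)$ the Chern roots of $W_1$ are $0$ and $\pm\tau$.
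\end{proof}

\begin{proposition}\label{prop:D}
The ideal $I$ equals the ideal $J\subset R$ generated by the relations of Theorem \ref{thm:D}.
\end{proposition}

\begin{proof}
By \eqref{eq:r1}, the ideal $\sF_1'$ contains $2gx$ and $2x^2-2n(n-1)c_2$. Their transfers are $2g\sigma$ and $2\sigma^2-4\rho-4n(n-1)c_2$. With Lemma \ref{lem:classes}(ii), this shows that $I$ contains
\[
J_0=(2\sigma,\ \rho-n^2c_2-n\beta^2,\ 4ng\,c_2).
\]
Modulo $J_0$, a homogeneous element of $2R$ is a scalar multiple of a power of $c_2$. So by Lemma \ref{lem:cyclic}, an element of $2R$ that vanishes on $B\mu_d$ lies in $J_0$. Both $I$ and $J$ contain $J_0$, and $I$ vanishes on $B\mu_d$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
J\text{ vanishes on }B\mu_d\qquad\text{and}\qquad I+2R=J+2R.
\end{equation}

\emph{Suppose that $n$ is even.} On $B\mu_d$ the classes $\gamma$ and $\sigma$ are killed by $2$. As $4\mid d$, their squares vanish there, and so do $\Theta(\gamma)$ and $\Theta(\sigma)$. This is the first half of \eqref{eq:goal}. For the second, note that $J_0+2R=(2,\rho)$. We go through the ideals of Lemma \ref{lem:env}(ii) modulo $(2,\rho)$.
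\begin{itemize}
\item The ideals $\sM_1$ and $\sF_1$ vanish. Indeed, $1$ and $\tau$ generate the Chow ring of the universal conic as a module, both over $\cB$ and over $\cB'$. So every pushforward from the conic is even.
\item The ideals $\sN_r$ vanish. By \eqref{eq:r1} and Lemma \ref{lem:classes}(i) we can write $\sff_r=x\alpha+2\alpha'$. By \eqref{eq:norm} its norm is then congruent to $\rho N(\alpha)$ modulo $2$.
\item By Lemma \ref{lem:classes}(i), the $\sF_r$ with $r$ even add up to the transfer of the ideal $(\Theta(x))$. The $R$-module $\CH^*(\cB')$ is generated by $1$ and $\bar x$, and $\tr(\bar x\Theta(x))$ is a multiple of $\rho$. From $x^2=\sigma x-\rho$ we get $\tr x^i\equiv\sigma^i$ for $i\ge1$. So these ideals contribute $\Theta(\sigma)$.
\item By Lemma \ref{lem:classes}(iii), the $\sM_r$ with $r$ even contribute $\Theta(\beta)^\nu=\Theta(\sigma)^\nu+\Theta(\gamma)^\nu$.
\end{itemize}
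Thus $I+2R=(2,\rho,\Theta(\sigma),\Theta(\gamma)^\nu)=J+2R$.

\emph{Suppose that $n$ is odd.} In degree three, $2R$ is contained in $(2\sigma)$. So Lemma \ref{lem:classes}(ii) gives $c_3-\beta\rho\in I$, and hence $J\subseteq I$. Since
\[
R/(J+2R)=\F_2[\gamma,\sigma,c_2]/(\gamma\sigma),
\]
it remains to show that this ring injects into $\CH^*(\cD)/2$. We use two pairs $\{D_1,D_2\}$ over $\bar k$ that are stable under the Klein group $\mathsf V$.
\begin{itemize}
\item Let $D_1$ and $D_2$ be disjoint, each the union of one orbit of length two and $(n-1)/2$ free orbits. Then $\gamma=0$ on $B\mathsf V$.
\item Let $D_1$ be a general union of $n$ orbits of $Z\mapsto-Z$, and let $D_2$ be its image under $Z\mapsto1/Z$. Then $\gamma\ne0$ in the domain $\CH^*(B\mathsf V)/2$, so $\sigma=0$.
\end{itemize}
In both cases the image of $\F_2[\gamma,\sigma,c_2]$ in $\CH^*(B\mathsf V)/2$ contains $c_2$ and $c_3$, so it has transcendence degree two. The two kernels are therefore exactly $(\gamma)$ and $(\sigma)$. Their intersection is $(\gamma\sigma)$, as required.
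\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The stated ideal agrees with the ideal of relations at $2$ by Proposition \ref{prop:D}, and at odd primes by Corollary \ref{cor:odd}. So the two ideals are equal. By Proposition \ref{prop:pres}, $\RH_g^n$ is a $\Gm$-torsor over $\cD\times B\Gm$ with class $2s-\sigma$. Hence
\begin{equation}\label{eq:root}
\CH^*(\RH_g^n)=\CH^*(\cD)[s]/(2s-\sigma).
\end{equation}
We now eliminate $\sigma$ and $\rho$, and also $c_3$ if $n$ is odd. The relation $\Theta(2s)$ is redundant, since it lies in $(4s,2c_3)$.
\end{proof}

\begin{remark}\label{rmk:compare}
The generators $\beta_1,\beta_2$ of \cite[Theorem 1.6]{CLII} are our $-\beta,\rho$. For even $n$, all the relations listed there vanish under the map to $\F_2[\gamma,c_2,c_3]$ given by $\sigma=\rho=0$, while $\Theta(\gamma)^\nu$ does not.

One can see directly that a relation is missing. Over $\cD$ the two forms are linearly independent, so $(\psi_*\lambda)^\vee$ is a subbundle of $W_n$ with quotient of rank $2n-1$. The degree $2n$ part of $c(W_n)/(1-\beta+\rho)$ is therefore a relation. Its image in $\F_2[\gamma,c_2,c_3]$ is monic in $\gamma$, hence nonzero.

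Separately, in the last relation listed there, the coefficient of $\beta_2c_2$ should be $-(g^2+1)/2$. With this coefficient that relation follows from Theorem \ref{thm:D}.
\end{remark}

\section{The Chow ring of $\wRH_g^{(g+1)/2}$}\label{sec:tilde}

Let $\wR=\CH^*(\wB)_{(2)}$, and let $\wI\subset\wR$ be the ideal of relations of $\wRH_g^n$. We show that all relations come from $\cD$.

\begin{proposition}\label{prop:ext}
We have $\wI=I\wR$.
\end{proposition}

The inclusion $I\wR\subseteq\wI$ is clear. For the converse we need two lemmas, in which $\sM_r$, $\sF_r$ and $\sN_r$ are taken over $\wB$. Observe that on the double cover $\wB'$ we have
\begin{equation}\label{eq:Theta}
\Theta(x)=16t^4+4c_2t^2\quad\text{for $n$ even},\qquad \Theta(x)=4ex^2\quad\text{for $n$ odd},
\end{equation}
where in the first case $t=c_1(V)$ and $x=2t$.

\begin{lemma}\label{lem:reduce}
The ideal $\wI$ is generated by $I\wR$, by $\sM_1$, and by the $\sF_r$ with $r=1$ or $r$ even. Moreover $\sM_1\subseteq4\pi_*\CH^*(\cP)$.
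\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:env}(ii). For even $r$, the ideal $\sM_r$ is generated by the classes $q_*(\xi^iN(\sm_r))$, which are pulled back from $I$.

Next, $\sff_r$ is divisible by $2$. For $r=1$ this holds because $\sm_1=2c_1(L)$ divides $\sff_1$. For even $r$ it follows from Lemma \ref{lem:classes}(i) and \eqref{eq:Theta}. By \eqref{eq:double}, the class $N(\mathrm{pr}_1^*\sff_r)$ is then the transfer of a multiple of $\mathrm{pr}_1^*\sff_r$. The projection formula, for the double cover and for $\mathrm{pr}_1$, gives $\sN_r\subseteq\sF_r$.

The last assertion holds because $N(\sm_1)=4N(c_1(L))$.
\end{proof}

\begin{lemma}\label{lem:single}
Let $r=1$ or $r$ even. Then $\sF_r'\subseteq(4)$ if $n$ is even, and $\sF'_r\subseteq(2x,4e)$ if $n$ is odd.
\end{lemma}

\begin{proof}
Let $r=1$. If $n$ is even, then $\sff_1$ is even and so is every pushforward from the conic. If $n=2m+1$, put $h=c_1(L_0)$, so that $\tau=2h-x$ and $h^2=xh-e$. Then
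\[
\sff_1=2(nh-mx)\big(2(n-1)h-(n-2)x\big)\in(2x,4e).
\]

Let $r$ be even. The ideal $\sF_r'$ is generated by the classes $\kappa=q_*(\xi^i\sff_r)$. These are defined in $\CH^*(B\PGL_2)[x]$, and they vanish on the stack $\cD_{2n}$ of conics with one \'etale divisor of degree $2n$. The class $2x$ also vanishes on $\cD_{2n}$, by \eqref{eq:r1}. By Lemma \ref{lem:classes}(i) we have $\kappa\in(2,\Theta(x))$. So modulo $(2x,\Theta(x))$, either $\kappa\equiv0$ or $\kappa\equiv\eta\, c_2^{\,j}$ with $\eta\in\Z_{(2)}$ and $j\geq1$.

Over $\bar k$ choose a reduced $\mu_4$-invariant divisor of degree $2n$: a union of free orbits, together with $0$ and $\infty$ if $n$ is odd. It gives a morphism $B\mu_4\to\cD_{2n}$. On $B\mu_4$ we have $2x=0$, hence $x^2=0$ and $\Theta(x)=0$, while $c_2^{\,j}$ has order $4$. Thus $4\mid\eta$, and $\kappa\in(2x,\Theta(x),4c_2)$. We conclude by \eqref{eq:Theta}, using $x=2t$ for even $n$ and $c_2=4e-x^2$ for odd $n$.
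\end{proof}

\subsection{Case $n$ even}

\begin{proof}[Proof of Proposition \ref{prop:ext} for $n$ even]
By Proposition \ref{prop:D} and \eqref{eq:wB},
\begin{equation}\label{eq:even}
I\wR=\big(4s,\ 4v-n^2c_2,\ d\,c_2,\ \Theta(\gamma)^\nu\big).
\end{equation}
Lemmas \ref{lem:reduce} and \ref{lem:single} give $\wI\subseteq I\wR+4\wR$. The ring $\wR/I\wR$ is generated by $c_2$ and by the classes $\gamma$, $s$, $c_3$ and $v-(n/2)^2c_2$. The last four are killed by $4$. So modulo $I\wR$, a homogeneous element of $\wI$ is a scalar multiple of a positive power of $c_2$. By Lemma \ref{lem:cyclic} the scalar is divisible by $d$. Hence the element lies in $I\wR$.
\end{proof}

\subsection{Case $n$ odd}

\begin{proof}[Proof of Proposition \ref{prop:ext} for $n$ odd]
We first rewrite $I\wR$, using Theorem \ref{thm:BH} and \eqref{eq:pullH}. The relation $2\sigma$ becomes $4s$. Modulo $4s$ we have
\begin{equation}\label{eq:odd1}
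n^2c_2+n\beta^2-\rho\equiv2n^2w+(n^2-1)u+2s^2+\gamma\delta,\qquad 4c_2\equiv4(2w+u).
\end{equation}
Since $n^2\equiv1\pmod4$, modulo the second class the first one is congruent to
\[
\omega:=2w+2s^2+\gamma\delta.
\]
Again modulo $4s$, we have $2\omega\equiv4w$ and
\begin{equation}\label{eq:odd2}
c_3-\beta\rho=\gamma s\delta-2s^3-2su\equiv s\,\omega-2s(w+u).
\end{equation}
Therefore $I\wR=(4s,\ 4u,\ \omega,\ 2s(w+u))$. This ideal also contains
\[
4w,\qquad 2s(w-u),\qquad 2u(w+s^2)=u\,\omega,\qquad 8v=w\,\omega-2s^2(w-u).
\]

By Lemma \ref{lem:single}, the $\sF_r$ lie in the transfer of the ideal $(2x,4e)\subset R^0$. Both $1,z,e,ze$ and $1,z,\bar e,z\bar e$ generate $R^0$ as a module over $\CH^*(BH)$. By Lemma \ref{lem:gen},
\begin{align*}
\tr(2x)&=4s,&\tr(2xz)&=4u,&\tr(2xe)&=2s(w-u),&\tr(2xze)&=2u(w+s^2),\\
\tr(4e)&=4w,&\tr(4ez)&=4su,&\tr(4e\bar e)&=8v,&\tr(4ez\bar e)&=0.
\end{align*}
All these classes lie in $I\wR$, so $\sF_r\subseteq I\wR$.

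It remains to treat $\sM_1$. Restricting $L_0$ to the marked point identifies $\cP$ with the product of $BG$ and the classifying stack of a Borel subgroup of $\PGL_2$. By Lemma \ref{lem:BG}, the ring $\CH^*(\cP)$ is generated by $\gamma$, $\tau$, $\tr h$ and $N(h)$.

Restrict to the diagonal subgroup $\mathrm{SL}_2\subset H^0$, on which $s=z=0$. These four classes become $0$, $2h$, $2h$ and $-e$. So every class in $\pi_*\CH^*(\cP)$ restricts to an even class in $\Z_{(2)}[e]$. The classes $\gamma,s,u,w,v$ restrict to $0,0,0,2e,e^2$. Hence $\pi_*\CH^*(\cP)\subseteq(2,\gamma,s,u,w)$. Since $\sM_1$ lies in positive degrees, Lemma \ref{lem:reduce} gives $\sM_1\subseteq(4s,4u,4w,8v)\subseteq I\wR$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:char}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We compare the stated ideal of $\CH^*(\wB)$ with the ideal of relations at each prime. At $2$ they agree by Proposition \ref{prop:ext}, together with \eqref{eq:even} for even $n$, and with \eqref{eq:odd1} and \eqref{eq:odd2} for odd $n$. At an odd prime, in both cases, the stated ideal is $(\sigma,\ \rho-n^2c_2,\ g(g+1)c_2)$. So Corollary \ref{cor:odd} applies.
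\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Here $g$ and $n$ are arbitrary. By \eqref{eq:root} we may replace $\RH_g^{(g+1)/2}$ by $\cD$. Then $\cZ=E\smallsetminus\Delta$ as in \S\ref{sec:pres}, and $\CH^*(\cS)$ has the same presentation over every field.

We claim that the ideal of relations, localized at $2$, does not depend on $k$. In the balanced case this follows from Propositions \ref{prop:D} and \ref{prop:ext}. Otherwise we use the generators of Lemma \ref{lem:env}(iii). For $r=1$, the module $\CH^*(\cP)$ is generated by $1$ and either $\tau$ or a hyperplane class, and the Euler classes are as in \eqref{eq:r1}. For even $r$, the sequences \eqref{eq:seq} for $M_1$ and $M_2$ express the generators as universal polynomials in $x$, $y$ and the Chern classes of the $W_j$. The classes $c_{\mathrm{top}}(\pi_*M_i)$ have the same form. Finally, a class on $B\PGL_2$ is determined by its restriction to the torus and its reduction modulo $2$. So by \eqref{eq:Pi} the classes $c_i(W_j)$ do not depend on $k$. This proves the claim.

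At an odd prime $\ell$, the ideal is given by Proposition \ref{prop:odd} and Corollary \ref{cor:odd}. They show that $o$ is finite, with $\ell$-part $d_\ell$. In the balanced case the $2$-part of $o$ is that of $2g(g+1)$, by Lemma \ref{lem:cyclic} and Proposition \ref{prop:D}.

The classes in the statement vanish in $\CH^*(\cZ_{\mathbb C})$ at every prime other than $p$. At $p$ they are unit multiples of the classes \eqref{eq:frob}. This gives the presentation. If $d_p>1$, the class with $j=0$ is nonzero in $\CH^*(\cZ_{\mathbb C})$, because every positive power of $c_2$ has order $d_p$ after localizing at $p$.
\end{proof}

\subsection{Interpretation of the generators of $\CH^*(\wRH_g^{(g+1)/2})$}

The class $\gamma$ is the first Chern class of the sign local system that exchanges the two intermediate curves of genus $n-1$. The classes $s$, $c_2$ and $c_3$ are pulled back from $\cH_g$, since $\Nm L$ is the line bundle defining $C\to P$. The classes $u$ and $v$ are Chern classes by definition. For odd $n$ we also have
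\[
w=c_2(\psi_*V)-s\delta-u-\gamma^2,
\]
as one checks on the three restrictions in the proof of Theorem \ref{thm:BH}. So for every odd $g$ the Chow ring is generated by Chern classes of bundles built from the cover $C'\to P$.

\appendix
\section{Transfers and norms along double covers}\label{app}

Let $\psi\colon\cZ'\to\cZ$ be an \'etale double cover of smooth quotient stacks. The transfer is $\CH^*(\cZ)$-linear, and satisfies
\[
\tr1=2,\qquad\psi^*\tr\alpha=\alpha+\bar\alpha,\qquad\gamma\tr\alpha=0,\qquad \tr c_1(\lambda)=c_1(\Nm\lambda)=c_1(\psi_*\lambda)+\gamma.
\]
Fulton and MacPherson \cite{FM87} define a norm $N\colon\CH^i(\cZ')\to\CH^{2i}(\cZ)$ for smooth quasi-projective varieties; see also \cite[Chapter 8]{Tot14} and \cite[\S14]{BH21}. It commutes with pullback, so it extends to our stacks through the approximations of \cite{EG98a}. For a bundle $\cF$ of rank $r$ on $\cZ'$ and homogeneous classes $\alpha,\alpha'$, of equal degree in the sum formula, it satisfies
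\begin{equation}\label{eq:norm}
\begin{gathered}
N(\alpha\alpha')=N(\alpha)N(\alpha'),\qquad N(\alpha+\alpha')=N(\alpha)+N(\alpha')+\tr(\alpha\bar\alpha'),\\
\psi^*N(\alpha)=\alpha\bar\alpha,\qquad N(c_r(\cF))=c_{2r}(\psi_*\cF).
\end{gathered}
\end{equation}
In particular $N(\psi^*\eta)=\eta(\eta+\gamma)$ for $\eta\in\CH^1(\cZ)$. Since $\tr(\alpha\bar\alpha)=2N(\alpha)$, we also have
\begin{equation}\label{eq:double}
N(2\alpha)=4N(\alpha)=\tr(2\alpha\cdot\bar\alpha).
\end{equation}

The stack $BG$ classifies pairs $(S',\lambda)$, so it carries the classes of Notation \ref{not:D}. The next lemma is Larson's computation \cite[Theorem 5.2]{Lar21}. We recall the argument to show that it works over any base.

\begin{lemma}\label{lem:BG}
For a smooth quotient stack $\cZ$, we have $\CH^*(BG\times\cZ)=\CH^*(\cZ)[\gamma,\sigma,\rho]/(2\gamma,\gamma\sigma)$.
\end{lemma}

\begin{proof}
A pair $(S',\lambda)$ amounts to a rank two bundle $\mathcal A=\psi_*\lambda$ with a nondegenerate line $\Nm\lambda\subset\mathrm{Sym}^2\mathcal A$. So $BG\times\cZ$ is the complement of the Veronese conic in $\P(\mathrm{Sym}^2\mathcal A)$, over $B\GL_2\times\cZ$. The class $c_1(\cO(1))+\beta$ restricts to $\gamma$, and we give it the same name. The projective bundle relation is $\gamma(\gamma^2+4\rho-\beta^2)$.

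The conic is a $\P^1$-bundle with hyperplane class $h$, where $\tau=2h-\beta$. As in \eqref{eq:r1}, the graph of its embedding has class $\gamma(\gamma+\tau)$. So $1$ and $h$ push forward to $2\gamma$ and $\gamma(\gamma+\beta)$. These generate the ideal $(2\gamma,\gamma\sigma)$, which contains the projective bundle relation.
\end{proof}

\end{document}
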